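\documentclass[pra,aps,onecolumn,nopacs]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\prt}{\partial}
\newcommand{\sn}{\mathrm{sn}}

\begin{document}
\title{Stationary Gurevich-Pitaevskii problem with nonlocal dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stationary dispersive shock waves of the Korteweg-de Vries equation whose dissipative term is a general L\'evy operator with the damping rate $\eps\gamma(k)$. We prove that such a wave exists, for any $\eps>0$, if and only if the integral $\int_0^1\gamma(k)k^{-2}dk$ converges. This excludes pure Landau damping. Under this condition we prove that, as $\eps\to0$, every stationary wave obeys the Whitham equations and its leading soliton has $3/2$ times the height of the jump, and we find the first corrections to the soliton heights. We then show that the $3/2$ law fails near Landau damping. If that damping is cut off at a wavelength $\ell$, the amplitude for a unit jump tends to $3/2-\tau$, where $\tau=\lim(\eps/\pi)\ln\ell$, and the oscillations disappear for $\tau\geq3/2$.
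\end{abstract}

\maketitle

{\small\bf\noindent Content

\noindent 1. Introduction

\noindent 2. Korteweg-de Vries equation with nonlocal dissipation

\noindent 3. Formulation of the problem and of the results

\noindent 4. Absence of stationary shock waves

\noindent 5. Construction of a stationary shock wave

\noindent 6. Whitham averaging

\noindent 7. Soliton edge

\noindent 8. Landau damping with a long-wave cutoff

\noindent 9. Conclusions

\noindent References}

\section{Introduction}

When dispersion is stronger than dissipation, a shock front becomes a long train of nonlinear oscillations headed by solitons. This picture goes back to Sagdeev \cite{sagdeev}. Its simplest model is the Korteweg-de Vries (KdV) equation with Burgers viscosity, for which the stationary profile solves an ordinary differential equation of second order. Johnson \cite{johnson} analyzed that equation by perturbation theory, and Bona and Schonbek \cite{bs} proved existence and uniqueness of the profile. Bounds on its extrema and results on its stability have been obtained recently \cite{ceks}.

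A more general viewpoint came from the Gurevich-Pitaevskii theory \cite{gp73}, in which a dispersive shock wave (DSW) is a modulated cnoidal wave governed by the Whitham equations. Viscosity was included in these equations in \cite{gp87,akn}, nonlocal damping in \cite{gp91}, and general perturbations in \cite{mg,k16}. In Section~12 of his review \cite{k21}, Kamchatnov concludes from them that a stationary DSW with the jump $u_L$ has the speed and the leading soliton amplitude
\begin{equation}\label{univ}
V=3u_L,\qquad a_s=\tfrac32u_L,
\end{equation}
whatever the form of the dissipative term. The argument is formal. It takes for granted that a stationary wave exists and that the dissipation does not act on the mean flow.

These assumptions are not obvious when the damping is nonlocal, as is the Landau damping of ion-sound waves \cite{os}, because there is then no phase plane. The closest rigorous result known to us is that of Achleitner, Cuesta, and Hittmeir \cite{ach}. They constructed fronts for a one-sided fractional derivative of order between one and two, in which case the profile equation can be integrated starting from one end; see also the survey \cite{a17}. In the absence of dispersion, fronts for the damping rate $|k|^\alpha$ exist if $1<\alpha<2$ \cite{chmaj} and do not exist if $\alpha\leq1$ \cite{bfw}. A first-moment condition on the kernel plays a similar role for reaction fronts \cite{bc}.

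The aim of this paper is to determine when a stationary DSW exists and when Eq.~(\ref{univ}) holds, for a class of dissipative terms containing all the examples just mentioned. We give a necessary and sufficient condition for existence, prove Eq.~(\ref{univ}) under that condition, and find the law that replaces it near Landau damping.

\section{Korteweg-de Vries equation with nonlocal dissipation}

We consider the equation
\begin{equation}\label{kdv}
u_t+6uu_x+u_{xxx}=\eps Ru,\qquad
Rf(x)=\nu f''(x)+\int\big[f(x+z)-f(x)-zf'(x)\mathbf 1_{|z|\leq1}\big]\mu(dz).
\end{equation}
Here $\eps>0$, $\nu\geq0$, and $\mu$ is a nonnegative measure, not necessarily symmetric, with $\int\min(z^2,1)\mu(dz)<\infty$. A linear wave decays at the rate $\eps\gamma(k)$, where
$$
\gamma(k)=\nu k^2+\int(1-\cos kz)\mu(dz).
$$
We always assume that $\gamma(k)>0$ for $k\neq0$. The class includes viscosity, relaxation with $\gamma=k^2/(1+k^2)$, and fractional damping $\gamma=|k|^\alpha$, $0<\alpha<2$. Landau damping $\gamma=|k|$ corresponds to $\mu=dz/(\pi z^2)$.

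The local density of dissipation is
\begin{equation}\label{Gam}
\Gamma(f)=\tfrac12R(f^2)-fRf=\nu f'^2+\tfrac12\int[f(x+z)-f(x)]^2\mu(dz)\geq0.
\end{equation}
It vanishes identically only for constant $f$. This is clear if $\nu>0$. If $\nu=0$, every point of the support of $\mu$ is a period of $f$, and positivity of $\gamma$ forbids that support to lie in a lattice.

By a {\it stationary shock wave} we mean a solution $u=u(\xi)$, $\xi=x-Vt$, that is bounded together with three continuous derivatives and has distinct limits $u_L$ and $u_R$ as $\xi\to-\infty$ and $\xi\to+\infty$. The function $w=u-(u_L+u_R)/2$ satisfies
\begin{equation}\label{prof}
(w''+3w^2+c_0w)'=\eps Rw,\qquad c_0=3(u_L+u_R)-V.
\end{equation}
The decisive condition will be
\begin{equation}\label{F}
\int_0^1\frac{\gamma(k)}{k^2}\,dk<\infty,\qquad\text{or, equivalently,}\qquad\int_{|z|>1}|z|\,\mu(dz)<\infty.
\end{equation}
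The two forms agree because $\int_0^1(1-\cos kz)k^{-2}dk$ is comparable to $\min(z^2,|z|)$.

Whenever (\ref{F}) holds, we drop the indicator in (\ref{kdv}), which only shifts $V$ by a constant. Then $R=\prt A$, where
\begin{equation}\label{A}
Af(\xi)=\nu f'(\xi)+\int\mu(dz)\int_0^z[f(\xi+z')-f(\xi)]dz',\qquad \|Af\|\leq C(\|f\|+\|f'\|),
\end{equation}
and $\|\cdot\|$ is the supremum norm. By dominated convergence, $A$, $R$, and $\Gamma$ respect locally uniform convergence of functions that converge with their derivatives and are bounded with them. In particular, $Aw\to0$ at infinity, and integration of (\ref{prof}) gives $c_0=0$.

The Galilei and scale transformations preserve our class of equations, so we may take $|u_L-u_R|=1$ and $u=w+1/2$. The profile equation becomes
\begin{equation}\label{main}
w''+3w^2=G,\qquad G=\tfrac34+\eps Aw.
\end{equation}
Differentiating and using (\ref{Gam}), we obtain the energy balance
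\begin{equation}\label{H}
H'=\eps\Gamma(w),\qquad H=e+\tfrac12\eps A(w^2),\qquad e=\tfrac12w'^2+w^3-Gw.
\end{equation}
Identities of this kind are known for other nonlocal equations \cite{bsch}. Since $H=-2w^3$ at infinity, we must have $u_L>u_R$. Thus $u_L=1$, $u_R=0$, and $V=3$. The function $H$ increases from $-1/4$ to $1/4$, and
\begin{equation}\label{tot}
\eps\int\Gamma(w)\,d\xi=\tfrac12.
\end{equation}

We also need an a priori bound. If $w$ and $G$ are bounded and $w''+3w^2=G$, then
\begin{equation}\label{apr}
\|w\|\leq C\|G\|^{1/2},\qquad\|w'\|\leq C\|G\|^{3/4}
\end{equation}
with an absolute constant. By scaling it suffices to take $\|G\|=1$. There are points where $w$ approaches its infimum and $\liminf w''\geq0$, whence $w>-1$. The positive function $p=w+1$ has $p''\leq1$, so Taylor's formula gives $p'^2\leq2p$. Integrating the equation over a unit interval, we find $3\int w^2d\xi\leq1+2(2\|p\|)^{1/2}$. But $\sqrt p$ has a Lipschitz constant less than one, so on a suitable unit interval $\sqrt p\geq\|p\|^{1/2}-1$. This bounds $\|p\|$ and proves (\ref{apr}).

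Since $\|G\|\leq C(1+\|w\|+\|w'\|)$ in Eq.~(\ref{main}), the estimate (\ref{apr}) bounds $w$ and $w'$. Differentiation of the equation then bounds all higher derivatives. These bounds depend only on the norm of $\eps A$ in the sense of (\ref{A}).

\section{Formulation of the problem and of the results}

For small $\eps$, the wave should be locally close to a bounded solution of
\begin{equation}\label{ode}
v''+3v^2=3b^2,\qquad\tfrac12v'^2+v^3-3b^2v=h,\qquad b\geq0.
\end{equation}
Bounded solutions have $|h|\leq2b^3$. For $h=-2b^3$ the only one is $v=b$. For $h=2b^3$ they are $v=-b$ and the translates of the soliton
$$
v=-b+y_s(\xi),\qquad y_s=3b\cosh^{-2}\big(\sqrt{3b/2}\,\xi\big).
$$
In between we have the cnoidal waves
$$
v=\frac bS\big[1+m-3m\,\sn^2(\kappa\xi,m)\big],\qquad h=\frac{b^3}{S^3}(1+m)(1-2m)(m-2),
$$
where $0<m<1$, $S=\sqrt{1-m+m^2}$, and $\kappa=\sqrt{3b/2S}$. The wavelength is $L=2K(m)/\kappa$.

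The Fourier series of $\sn^2$ shows that the $n$th harmonic has the amplitude $2k^2n/\sinh(n\pi K'/K)$, where $k=2\pi/L$ and $K'=K(1-m)$. The mean dissipation is therefore
\begin{equation}\label{D}
D_b(h)=\frac1L\int_0^L\Gamma(v)\,d\xi=2k^4\sum_{n=1}^\infty\frac{n^2\gamma(nk)}{\sinh^2(n\pi K'/K)}>0.
\end{equation}
The integral of $(v+b)^2+v'^2$ over a period is bounded uniformly in $m$. By (\ref{Gam}), so is $LD_b$, and by Fatou's lemma $LD_b$ stays away from zero as $m\to1$. In that limit $L=O(|\ln(2b^3-h)|)$, whereas $D_b=O(h+2b^3)$ as $m\to0$. Hence $D_b$ is continuous if we extend it by zero for $|h|\geq2b^3$.

The stationary Whitham equation is $dh/dX=D_b(h)$, where $X=\eps\xi$. Its solution with $h(0)=0$ is unique and is given by
\begin{equation}\label{quad}
X=\int_0^h\frac{dh'}{D_b(h')}\quad(X<X_*),\qquad h=2b^3\quad(X\geq X_*),\qquad X_*=\int_0^{2b^3}\frac{dh}{D_b(h)}<\infty.
\end{equation}
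For Burgers viscosity and $b=1/2$, this is the quadrature given in \cite{k21}.

From now on we place the origin at a point where $H=0$. We call a local maximum of $u$ with $u>1/2$ a {\it crest}. Our results are the following.

\medskip\noindent
{\bf Theorem 1.} {\it If (\ref{F}) holds, a stationary shock wave exists for every $\eps>0$ and every $u_L>u_R$. If (\ref{F}) fails, there is none, for any $\eps>0$, any speed, and any $u_L\neq u_R$.}

\medskip
For the damping rate $|k|^\alpha$ the condition is $\alpha>1$. The averaged equation does not detect it, since (\ref{quad}) makes sense for every $R$.

\medskip\noindent
{\bf Theorem 2.} {\it Let $R$ be fixed and satisfy (\ref{F}). Take any stationary shock waves with $u_L=1$, $u_R=0$, and let $\eps\to0$. Let $h(X)$ be given by (\ref{quad}) with $b=1/2$.

(i) $H(\xi)-h(\eps\xi)\to0$ uniformly in $\xi$. On an interval of fixed length around any point $\xi$, the function $w$ differs by $o(1)$, uniformly in $\xi$, from a solution of (\ref{ode}) with the energy $h(\eps\xi)$.

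(ii) There is a rightmost crest $\xi_1$, and $\eps\xi_1\to X_*$. For each $\delta>0$, $u\to0$ uniformly on $\eps\xi\geq X_*+\delta$.

(iii) For each fixed $n$, the $n$th crest from the right has the height
\begin{equation}\label{heights}
u(\xi_n)=\frac32-\frac{4\eps}9\big[(n-1)J+J_+\big]+o(\eps),
\end{equation}
where
$$
J=\int\Gamma(y_s)\,d\xi=4\pi\int_0^\infty\frac{k^2\gamma(k)\,dk}{\sinh^2(\pi k/\sqrt3)},\qquad J_+=\int_0^\infty y_s'\,Ay_s\,d\xi.
$$
If $\mu$ is symmetric, then $J_+=J/2$.}

\medskip
To approach Landau damping, we let the operator depend on $\eps$. We take $\nu=0$ and
\begin{equation}\label{fam}
\mu=\frac{\rho_\eps(|z|)\,dz}{\pi z^2},\qquad0\leq\rho_\eps(z)\leq C(1+z^{-1/2}),\qquad\rho_\eps(z)\to1\ \text{ for each }z>0.
\end{equation}
We assume that
\begin{equation}\label{tau}
s(r)=\frac\eps\pi\int_r^\infty\rho_\eps(z)\frac{dz}z\quad\text{satisfies}\quad s(1)\to\tau<\infty\quad\text{as }\eps\to0.
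\end{equation}
For example, the cutoff $\rho_\eps=e^{-z/\ell}$, $\ell\to\infty$, gives $\gamma\approx|k|$ for $k\ell\gg1$, a viscous law for $k\ell\ll1$, and $\tau=\lim(\eps/\pi)\ln\ell$. The damping rate $|k|^\alpha$ with $\alpha\to1+0$ gives $\tau=\lim\eps/[\pi(\alpha-1)]$. In all these cases stationary shock waves exist by Theorem~1. We write $(x)_+=\max(x,0)$.

\medskip\noindent
{\bf Theorem 3.} {\it Assume (\ref{fam}) and (\ref{tau}), and take any stationary shock waves with $u_L=1$, $u_R=0$. As $\eps\to0$,
\begin{equation}\label{outer}
u(\xi)=\frac12-\mathrm{sgn}\,\xi\,\Big(\frac12-\frac{s(|\xi|)}3\Big)_++o(1)\qquad\text{uniformly for }|\xi|\geq\eps^{-2}.
\end{equation}
If $\tau\geq3/2$, then $\|u'\|\to0$. If $\tau<3/2$, then on bounded intervals of $X=\eps\xi$ the wave is described, as in Theorem 2(i), by Eq.~(\ref{quad}) with $\gamma=|k|$ and $b=1/2-\tau/3$. There is a rightmost crest $\xi_1$, and $\eps\xi_1\to X_*$. Near it, $u$ converges to a soliton that stands on the pedestal $u=\tau/3$ and has the amplitude}
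\begin{equation}\label{law}
a_s=\tfrac32-\tau.
\end{equation}

\section{Absence of stationary shock waves}

Suppose that (\ref{F}) fails but a stationary shock wave exists. Then
$$
I(r)=\int_{|z|>1}\min(|z|,r)\,\mu(dz)\to\infty\qquad\text{as }r\to\infty.
$$
Put $a_0=|u_L-u_R|/2$ and $f=w^2-a_0^2$, so that $f\to0$ at both infinities. Multiplying (\ref{prof}) by $w$, we get
$$
\big(2w^3+ww''-\tfrac12w'^2+\tfrac12c_0w^2\big)'=\tfrac12\eps Rf-\eps\Gamma(w).
$$
We integrate this against $\varphi_r=\varphi(\xi/r)$, where $\varphi\geq0$ is smooth, compactly supported, and equal to one on $[-1,1]$. The left-hand side contributes $O(1)$.

In $\int\varphi_rRf\,d\xi$ we transfer the operator to $\varphi_r$. The viscosity and the jumps with $|z|\leq1$ give $O(1/r)$. The remaining jumps give
$$
\int_{|z|>1}\mu(dz)\int f(\xi)\big[\varphi_r(\xi-z)-\varphi_r(\xi)\big]d\xi.
$$
The bracket has $L^1$ norm at most $C\min(|z|,r)$ and supremum at most $C\min(|z|,r)/r$. We use the first bound outside a large fixed interval, where $f$ is small, and the second inside it. The expression is thus $o(I(r))$, and
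$$
\int\varphi_r\Gamma(w)\,d\xi=o(I(r)).
$$

On the other hand, there is $r_1$ such that the values of $w$ on $\xi<-r_1$ and on $\xi>r_1$ differ by at least $a_0$. For $|z|,r>4r_1$ this gives
$$
\int_{-r}^r[w(\xi+z)-w(\xi)]^2d\xi\geq\tfrac12a_0^2\min(|z|,r).
$$
Hence $\int\varphi_r\Gamma(w)\,d\xi\geq\frac14a_0^2I(r)-C$. This contradiction proves the second half of Theorem~1.

\section{Construction of a stationary shock wave}

Now let (\ref{F}) hold, and fix $\eps>0$. We first solve a problem on a circle of large length $\Lambda$. A slowly varying force returns the solution from the lower state to the upper one, and the strength of this force is determined by the solution itself.

Let $\chi\geq0$ be a smooth function with period one and mean one that vanishes on $[0.01,0.99]$. We denote averages over the circle by angle brackets. For $\langle w\rangle=0$ and $0\leq\sigma\leq1$, consider
\begin{equation}\label{circ}
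w''-\eps Aw=\sigma\Big\{\lambda\big[1-\chi(\xi/\Lambda)\big]-3\big(w^2-\langle w^2\rangle\big)\Big\},\qquad\lambda=\big(\tfrac34-3\langle w^2\rangle\big)_+.
\end{equation}
The symbol of $A$ grows at most linearly and has the imaginary part $\gamma(k)/k$. The symbol of the left-hand side therefore has modulus at least $ck^2$, $c>0$, at the nonzero wave numbers of the circle. So (\ref{circ}) has the form $w=\sigma\mathcal T(w)$, where $\mathcal T$ is a continuous compact map of the space of continuous functions with zero mean. Its solutions are smooth.

Multiplying (\ref{circ}) by $w'$ and integrating, we obtain
\begin{equation}\label{bal}
\eps\oint\Gamma(w)\,d\xi=-\frac{\sigma\lambda}\Lambda\oint\chi'(\xi/\Lambda)\,w\,d\xi.
\end{equation}
If $\langle w^2\rangle\geq1/4$, then $\lambda=0$ and (\ref{bal}) forces $w=0$, which is absurd. Thus every solution has $\langle w^2\rangle<1/4$. The right-hand side of (\ref{circ}) is then bounded in $L^1$, the Fourier coefficients of $w$ are $O(n^{-2})$, and $\|w\|$ is bounded uniformly in $\sigma$.

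Schaefer's theorem \cite[Theorem 11.3]{gt} states that a continuous compact map $\mathcal T$ of a Banach space has a fixed point if the solutions of $w=\sigma\mathcal T(w)$, $0\leq\sigma\leq1$, form a bounded set. We thus have a solution with $\sigma=1$. It satisfies
$$
w''+3w^2=\tfrac34-\lambda\chi(\xi/\Lambda)+\eps Aw,\qquad0<\lambda\leq\tfrac34.
$$
By (\ref{apr}), $w$ and its derivatives are bounded independently of $\Lambda\geq1$. By (\ref{bal}) and the Cauchy-Schwarz inequality, so is $\oint\Gamma(w)\,d\xi$.

There is a point of $[0.02\Lambda,0.98\Lambda]$ where $|w|<1/4$. Otherwise $w$ would keep its sign there, and its integral over this interval would be at least $0.24\Lambda$ in modulus. The integral over the rest of the circle is at most $(0.04\Lambda)^{1/2}(\Lambda/4)^{1/2}=0.1\Lambda$, in conflict with $\langle w\rangle=0$.

We move the origin to this point and let $\Lambda\to\infty$ along a subsequence. The force vanishes within the distance $0.01\Lambda$ of the origin. The limit is therefore a solution of (\ref{main}) on the line, bounded with all derivatives, such that
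$$
|w(0)|\leq\tfrac14,\qquad\int\Gamma(w)\,d\xi<\infty.
$$
Any limit of its translates at infinity solves (\ref{main}) and has $\Gamma=0$, so it is one of the constants $\pm1/2$. By continuity, $w$ tends to one of these values at each end. Since $w$ is not constant, Eq.~(\ref{H}) gives $H(+\infty)>H(-\infty)$. Hence $w(-\infty)=1/2$ and $w(+\infty)=-1/2$. This completes the proof of Theorem~1.

\section{Whitham averaging}

We treat Theorems 2 and 3 together. In this section and the next we use only the following properties of a family of stationary shock waves with $\eps\to0$.

\smallskip
(a) The function $w$ and each of its derivatives are uniformly bounded, as are $Rw$, $Rw'$, and $\Gamma(w)$. If translates of $w$ converge locally to $v$, then $Rw$ and $\Gamma(w)$ converge locally uniformly to $R_0v$ and $\Gamma_0(v)$, where $R_0$ is a fixed operator of the form (\ref{kdv}), up to a drift term.

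(b) For each fixed $X$, the oscillation of $G$ on intervals of length $X/\eps$ tends to zero uniformly.

(c) $\eps A(w^2)\to0$ uniformly, so that $H=e+o(1)$.

(d) $G(0)\to3a^2$ for some $a\geq0$.
\smallskip

For a fixed $R$ satisfying (\ref{F}), these properties follow from (\ref{A}) and (\ref{apr}), with $R_0=R$ and $a=1/2$. For the family (\ref{fam}) they are proved in Section~8. The functions $D_b$ are now formed with $R_0$.

By (a), for any points $\xi_\eps$ a subsequence of $w(\xi_\eps+\cdot)$ converges on bounded intervals with all derivatives. We call the limit $v$ a {\it local limit}. Since $G'=\eps Rw=O(\eps)$, it solves $v''+3v^2=\mathrm{const}$. The constant cannot be negative, because $v$ is bounded. So $v$ solves (\ref{ode}), with $3b^2=\lim G(\xi_\eps)$ and, by (c), $h=\lim H(\xi_\eps)$.

Suppose that the local limit at $\xi_\eps$ is a cnoidal wave with the parameters $b$ and $h_0$. By (b), all local limits within a distance $O(1/\eps)$ of $\xi_\eps$ have the same $b$. For every bounded solution of (\ref{ode}), the mean of $\Gamma_0(v)$ over an interval of length $Y$ differs from $D_b(h)$ by at most $C/Y$. Indeed, the integral over one period, or over the whole soliton, is uniformly bounded. Equation (\ref{H}) and compactness now give, for fixed $Y$,
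$$
\frac{H(\xi+Y)-H(\xi)}{\eps Y}=D_b(H(\xi))+O(1/Y)+o(1),
$$
uniformly for bounded $\eps(\xi-\xi_\eps)$.

The functions $X\mapsto H(\xi_\eps+X/\eps)$ are nondecreasing and uniformly Lipschitz. We sum the last relation over consecutive intervals, let $\eps\to0$, and then let $Y\to\infty$. It follows that these functions converge to the solution of $dh/dX=D_b(h)$ with $h(0)=h_0$.

That solution takes both signs, whereas $H$ is monotonic and $H(0)=0$. Therefore $\eps\xi_\eps$ is bounded, and (b) and (d) give $b=a$. In particular, cnoidal local limits do not occur if $a=0$.

If $a>0$, the local limit at the origin has $b=a$ and $h=0$, so it is cnoidal. Hence
\begin{equation}\label{conv}
H(X/\eps)\to h(X)\quad\text{locally uniformly},
\end{equation}
where $h(X)$ is given by (\ref{quad}) with $b=a$. A cnoidal local limit with the energy $h_0$ can then occur only if
\begin{equation}\label{pos}
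b=a,\qquad\eps\xi_\eps\to\int_0^{h_0}\frac{dh}{D_a(h)}.
\end{equation}
For $a=1/2$, the monotonic functions $H$ and $h$ have the same limits at infinity, so the convergence in (\ref{conv}) is uniform on the line. Together with $G=3/4+O(\eps)$ and compactness, this proves Theorem~2(i).

\section{Soliton edge}

Averaging does not exclude sparse solitons far ahead of the wave train, and one of them would then be the leading soliton. We now show that there are none: {\it if the local limit at $\xi_\eps$ is a soliton with a parameter $b_0>0$, then $b_0=a$ and $\eps\xi_\eps\to X_*$.}

On the interval $|\xi-\xi_\eps|\leq2/\eps$ we define $b(\xi)=(G/3)^{1/2}$. By (a) and (b), $b=b_0+o(1)$ and $b',b''=O(\eps)$. We introduce the deviation from the saddle point and the depth below the separatrix,
$$
y=w+b,\qquad Z=2b^3-e=(3b-y)y^2-\tfrac12w'^2.
$$
From (\ref{main}) and $e'=-G'w$ we obtain the exact equations
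\begin{equation}\label{yZ}
y''-3(2b-y)y=b'',\qquad Z'=\eps\,y\,Rw.
\end{equation}
Since all local limits have $h\leq2b^3$, we know that $Z\geq-o(1)$.

Consider the region $|Z|\leq3\delta$. As $\delta$ and $\eps$ tend to zero, the local limits there are solitons or the constant $-b_0$. For small $\delta$ and $\eps$ this has two consequences. First, $|y|\leq b_0/2$ at points farther than some fixed distance from the crests. Second, for any preassigned $r$, the wave within the distance $r$ of a crest is as close to the soliton as we wish. In particular, neighboring crests are more than $2r$ apart.

Put $\beta=\sqrt{b_0}$ and $T=\beta^{-1}\ln(1/\eps)$. Let $d(\xi)$ be the smaller of $T$ and the distance from $\xi$ to the nearest crest. If $|Z(\xi)|\leq2\delta$, then $|Z|\leq3\delta$ within the distance $2T$ of $\xi$, because $Z'=O(\eps)$. Away from the crests we have $3(2b-y)\geq\beta^2$. The maximum principle for the first equation (\ref{yZ}) then gives $|y|\leq C(e^{-\beta d}+\eps)$, and the equation gives the same bound for $y''$ and hence for $y'$. Since $\eps\leq e^{-\beta d}$,
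\begin{equation}\label{dec}
|y|+|w'|\leq Ce^{-\beta d},\qquad|Z|\leq Ce^{-2\beta d},
\end{equation}
with $C$ independent of $\delta$ and $\eps$.

We call the {\it cell} of a crest the interval of points that are within the distance $T$ of it and have no nearer crest. Let
$$
J=-\int y_sR_0y_s\,d\xi=\int\Gamma_0(y_s)\,d\xi>0.
$$
By (\ref{dec}), the part of a cell with $d>r$ contributes at most $Ce^{-\beta r}$ to $\int|yRw|\,d\xi$. We choose $r$ large, and then $\delta$ and $\eps$ small. The second equation (\ref{yZ}) shows that $Z$ at the left end of a cell exceeds $Z$ at its right end by at least $\eps J/2$.

We start from the cell of the soliton at $\xi_\eps$. At its right end $Z\geq-\eps J/4$. If $d=T$ there, this follows from (\ref{dec}). Otherwise there is a next crest, and at the minimum of $w$ between the two crests $Z=(3b-y)y^2\geq0$. This minimum lies in the region $d\geq r$, across which $Z$ changes by at most $C\eps e^{-\beta r}$.

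We now move to the left, for as long as $Z<\delta$. At the left end of the $j$th cell, $Z\geq j\eps J/4$. Comparison with (\ref{dec}) shows that at this end
\begin{equation}\label{gap}
d\leq\frac1{2\beta}\ln\frac C{j\eps}<T.
\end{equation}
So another cell adjoins, and the procedure continues. After at most $4\delta/(\eps J)+1$ cells, $Z$ reaches $\delta$. By (\ref{gap}), the total distance covered is at most $C\delta\ln(1/\delta)/\eps$, so we have not left the interval on which $b$ was defined.

At the point where $Z=\delta$, the local limit is cnoidal, with $h_0=2b_0^3-\delta$. By Section~6, $b_0=a$, and the position of that point is given by (\ref{pos}). Letting $\delta\to0$, we obtain $\eps\xi_\eps\to X_*$, as claimed.

We can now draw the conclusions. Nonconstant local limits occur only at bounded $\eps\xi$. If $a=0$, they do not occur at all, and $\|w'\|\to0$.

Let $a>0$. For $\eps\xi\geq X_*+\delta$, every local limit is a constant with $-2v^3=h\geq2a^3$. Thus $v\leq-a$, and there are no crests in this region. Just below $X_*$ there are crests, by (\ref{conv}). At a crest with $\eps\xi\to X_*$, the local limit has $b=a$, $h=2a^3$, $v(0)\geq0$, and $v'(0)=0$, so it is the soliton. Such crests are therefore isolated, and a rightmost crest $\xi_1$ exists, with
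\begin{equation}\label{lead}
\eps\xi_1\to X_*,\qquad w(\xi_1+\xi)\to-a+3a\cosh^{-2}\big(\sqrt{3a/2}\,\xi\big).
\end{equation}
For $a=1/2$ we also have $H\leq1/4$, so the constant limits ahead of the wave equal $-1/2$. This proves Theorem~2(ii).

It remains to find the heights for a fixed $R$. By (\ref{gap}), the cells of $\xi_1,\dots,\xi_n$ adjoin one another. The local limit at each of these crests is the soliton, so the distances between them tend to infinity. By (\ref{dec}), $Z(\xi_1+T)=O(\eps^2)$. We integrate the second equation (\ref{yZ}) from $\xi_n$ to $\xi_1+T$ and use dominated convergence with the majorant (\ref{dec}). The result is
$$
\frac{Z(\xi_n)}\eps\to(n-1)J-\int_0^\infty y_sRy_s\,d\xi=(n-1)J+J_++\tfrac32Ay_s(0).
$$
At a crest $Z=(2b-w)(w+b)^2$, and $(w+b)^2\to9/4$. Also, $b(\xi_n)=\frac12+\frac13\eps Ay_s(0)+o(\eps)$. Hence
$$
u(\xi_n)=\tfrac12+2b(\xi_n)-\tfrac49Z(\xi_n)+o(\eps).
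$$
The terms with $Ay_s(0)$ cancel, and we arrive at (\ref{heights}).

The integral for $J$ follows from the Fourier transform $2\pi k/\sinh(\pi k/\sqrt3)$ of $y_s$. For symmetric $\mu$, the function $y_s'Ay_s$ is even and has the integral $J$, so $J_+=J/2$. Theorem~2 is proved. For Burgers viscosity, for instance, $J=6\sqrt3/5$ and $u(\xi_1)=3/2-4\sqrt3\,\eps/15+o(\eps)$.

\section{Landau damping with a long-wave cutoff}

For the family (\ref{fam}), the term $\eps Aw$ is not small, because many scales each contribute to it an amount of order $\eps$. To separate the scales, we introduce the averages
$$
P_z^\pm f(\xi)=\frac1z\int_0^zf(\xi\pm z')\,dz',\qquad B_z=P_z^+-P_z^-.
$$
Then
\begin{equation}\label{AB}
Af=\frac1\pi\int_0^\infty B_zf\,\rho_\eps(z)\frac{dz}z,\qquad\|B_zf\|\leq\min(2\|f\|,z\|f'\|),\qquad\|(P_z^\pm f)'\|\leq\frac{2\|f\|}z.
\end{equation}
In particular, $\|\eps Af\|\leq2s(1)\|f\|+C\eps\|f'\|$, so (\ref{apr}) gives uniform bounds on $w$ and its derivatives. The measures (\ref{fam}) are symmetric, have a common majorant, and converge to that of Landau damping. Property (a) follows by dominated convergence.

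Next, (\ref{AB}) gives $|B_zw(\xi)-B_zw(\xi')|\leq C\min(z,1,|\xi-\xi'|/z)$. Therefore
$$
|G(\xi)-G(\xi')|\leq C\eps\ln(2+|\xi-\xi'|),
$$
which proves (b).

The basic estimate is that, for $r\geq1$ and uniformly in $\xi$,
\begin{equation}\label{key}
P_r^\pm G=G_r+O(\eps),\qquad G_r=\frac34+\frac\eps\pi\int_r^\infty B_zw\,\rho_\eps(z)\frac{dz}z.
\end{equation}
Indeed, by (\ref{AB}) we have $\|P_r^\pm B_zw-B_zw\|\leq Cr/z$ for $z\geq r$, and $\|B_zP_r^\pm w\|\leq Cz/r$ for $z\leq r$. The integrals of these bounds against $\rho_\eps dz/z$ are $O(1)$. Since $3w^2=G-w''$, it follows that
\begin{equation}\label{sq}
3P_r^\pm(w^2)=G_r+O(\eps+1/r).
\end{equation}
The right-hand side is the same for both signs. Hence $B_z(w^2)=O(\eps+1/z)$ for $z\geq1$, while $B_z(w^2)=O(z)$ for $z\leq1$. Substitution into (\ref{AB}) gives $\eps A(w^2)=O(\eps)$, which is (c).

To establish (d) and calculate $a$, we compare $w$ with the nonincreasing function
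$$
W=-(H/2)^{1/3},\qquad W(0)=0.
$$
A constant local limit has $h=-2v^3$, so it is also the limit of $W$. If $\Gamma_0(v)$ vanishes on an interval, then $v$ is constant, because the Landau measure has full support. By compactness, for each $\delta>0$ there is $c>0$ such that, for small $\eps$,
$$
\int_{\xi-1}^{\xi+1}\Gamma(w)\,d\xi'\leq c\qquad\text{implies}\qquad|w(\xi)-W(\xi)|\leq\delta.
$$
By (\ref{tot}), the remaining points have measure at most $1/(c\eps)$. So $w$ may be replaced by $W$, with an error $o(1)$, in all averages over lengths $r\geq r_0=\eps^{-2}$.

Below, the averages and $G_r$ are taken at $\xi=0$, and the errors are uniform in $r\geq r_0$. Equation (\ref{sq}) becomes $3P_r^\pm(W^2)=G_r+o(1)$. Since $|W|$ grows with the distance from the origin, for every $N>1$ we have
$$
P_r^\pm(W^2)\leq W(\pm r)^2\leq\frac N{N-1}P_{Nr}^\pm(W^2).
$$
But $G_{Nr}-G_r=O(\eps\ln N)$. Letting $\eps\to0$ and then $N\to\infty$, we find
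\begin{equation}\label{WG}
3W(\pm r)^2=G_r+o(1).
\end{equation}
For $0\leq z\leq r$ we have $[W(\pm r)-W(\pm z)]^2\leq W(\pm r)^2-W(\pm z)^2$, and the mean of the right-hand side over $z$ is $o(1)$. Hence $P_r^\pm W=W(\pm r)+o(1)$. Taking the signs of $W$ into account, we get
$$
B_rw=-2(G_r/3)_+^{1/2}+o(1).
$$

This relation closes the definition of $G_r$ in (\ref{key}). That quantity depends on $r$ only through $s=s(r)$, and we write $G_r=g_\eps(s)$. The functions $g_\eps$ are uniformly Lipschitz and satisfy
$$
g_\eps(s)=\frac34-2\int_0^s\big(g_\eps(s')/3\big)_+^{1/2}ds'+o(1),\qquad0\leq s\leq s(r_0).
$$
Here $s(r_0)=s(1)+O(\eps\ln\eps)\to\tau$. Any limit $g$ therefore solves
$$
\frac{dg}{ds}=-2(g/3)_+^{1/2},\qquad g(0)=\frac34.
$$
The right-hand side is nonincreasing in $g$, so the solution for $s\geq0$ is unique. It is
\begin{equation}\label{g}
g(s)=3\Big(\frac12-\frac s3\Big)_+^2.
\end{equation}
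Finally, $G(0)=G_{r_0}+O(\eps\ln\eps)$ by (\ref{AB}). Thus (d) holds with
$$
a=\Big(\frac12-\frac\tau3\Big)_+.
$$

The results of Sections 6 and 7 now apply. For $|\xi|\geq\eps^{-2}$ all local limits are constant, so $w=W+o(1)$ there, and (\ref{WG}) and (\ref{g}) give (\ref{outer}). If $\tau\geq3/2$, then $a=0$ and $\|u'\|\to0$. If $\tau<3/2$, the core of the wave is described by (\ref{conv}) and (\ref{lead}). The pedestal is $1/2-a=\tau/3$, and the soliton amplitude is $3a=3/2-\tau$. Theorem~3 is proved.

The physical meaning of this result is as follows. Two logarithmic tails carry part of the jump and leave only $2a=1-2\tau/3$ to the oscillatory core. The ratio $3/2$ still holds with respect to this reduced jump. By (\ref{H}), the core accounts for the fraction $(2a)^3$ of the total dissipation. For a jump $u_L$ and the exponential cutoff, the scale transformation turns (\ref{law}) into
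$$
a_s\approx\frac32u_L-\frac\eps\pi\ln\big(\ell\sqrt{u_L}\big),
$$
as long as the right-hand side is positive.

\section{Conclusions}

For dissipation of L\'evy type, the stationary Gurevich-Pitaevskii problem is solvable exactly when $\int_0^1\gamma(k)k^{-2}dk<\infty$. For each fixed operator satisfying this condition, the Whitham profile and the formulas (\ref{univ}) are correct in the limit of weak dissipation, and the form of the operator enters the soliton heights in the next order. The universality is not uniform over such operators. Near Landau damping, the leading soliton can have any limiting amplitude between zero and $3/2$ of the jump.

Theorems 2 and 3 apply to every stationary shock wave. We have not proved that the wave is unique or stable, nor have we determined the phase of its oscillations. Operators outside the class (\ref{kdv}), such as hyperviscosity, and the regime $\tau=\infty$ are not covered.

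The evolution of a step under pure Landau damping also remains open. Without dispersion, such a step spreads in a self-similar way \cite{aik}, which suggests that the elapsed time plays the role of $\ell$. If so, the leading soliton decays as $3/2-(\eps/\pi)\ln t$, and the oscillations survive until $\ln t\approx3\pi/(2\eps)$. We state this only as a conjecture.

\begin{thebibliography}{99}

\bibitem{sagdeev} Sagdeev R Z, in {\it Reviews of Plasma Physics} Vol. 4 (Ed. M A Leontovich) (New York: Consultants Bureau, 1966) p. 23

\bibitem{johnson} Johnson R S {\it J. Fluid Mech.} {\bf 42} 49 (1970)

\bibitem{bs} Bona J L, Schonbek M E {\it Proc. R. Soc. Edinburgh A} {\bf 101} 207 (1985)

\bibitem{ceks} Chen G, Eun N, Kang M-J, Shen Y, ``Uniform stability of oscillatory shocks for KdV-Burgers equation'', arXiv:2602.22652

\bibitem{gp73} Gurevich A V, Pitaevskii L P {\it Sov. Phys. JETP} {\bf 38} 291 (1974)

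\bibitem{gp87} Gurevich A V, Pitaevskii L P {\it Sov. Phys. JETP} {\bf 66} 490 (1987)

\bibitem{akn} Avilov V V, Krichever I M, Novikov S P {\it Sov. Phys. Dokl.} {\bf 32} 564 (1987)

\bibitem{gp91} Gurevich A V, Pitaevskii L P {\it Sov. Phys. JETP} {\bf 72} 821 (1991)

\bibitem{mg} Myint S, Grimshaw R {\it Wave Motion} {\bf 22} 215 (1995)

\bibitem{k16} Kamchatnov A M {\it Physica D} {\bf 333} 99 (2016)

\bibitem{k21} Kamchatnov A M, ``Gurevich-Pitaevskii problem and its development'', {\it Phys. Usp.} {\bf 64} 48 (2021); arXiv:2104.14835

\bibitem{os} Ott E, Sudan R N {\it Phys. Fluids} {\bf 12} 2388 (1969)

\bibitem{ach} Achleitner F, Cuesta C M, Hittmeir S {\it J. Differ. Equ.} {\bf 257} 720 (2014); addendum by Cuesta C M, Achleitner F, arXiv:1604.05931

\bibitem{a17} Achleitner F, ``Two classes of nonlocal evolution equations related by a shared traveling wave problem'', arXiv:1703.05920

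\bibitem{chmaj} Chmaj A {\it Bull. Aust. Math. Soc.} {\bf 97} 102 (2018)

\bibitem{bfw} Biler P, Funaki T, Woyczynski W A {\it J. Differ. Equ.} {\bf 148} 9 (1998)

\bibitem{bc} Bouin E, Coville J, ``Travelling waves in nonlocal reaction-dispersion equations with diffuse L\'evy measures'', arXiv:2503.20381

\bibitem{bsch} Bakker B, Scheel A {\it Forum Math. Sigma} {\bf 6} e22 (2018)

\bibitem{gt} Gilbarg D, Trudinger N S {\it Elliptic Partial Differential Equations of Second Order} (Berlin: Springer, 2001)

\bibitem{aik} Alibaud N, Imbert C, Karch G {\it SIAM J. Math. Anal.} {\bf 42} 354 (2010)

\end{thebibliography}
\end{document}
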